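\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Random band matrix localization by a rank two vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the fractional moments of the resolvent of a Gaussian block band matrix decay exponentially.  Integration by parts along one explicit vector field yields the theorem of Chen and Smart, with the sharp rate first obtained by Drogin and with constants independent of the energy.
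\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and earlier work}

Consider a symmetric $n \times n$ matrix with independent Gaussian entries within distance $W$ of the diagonal and zeros elsewhere.  Casati, Molinari, and Izrailev \cite{CMI} predicted that its eigenvectors pass from localized to delocalized as $W$ crosses $n^{1/2}$.  Localization for $W \leq n^{\beta - \ep}$ was proved with $\beta = 1/8$ by Schenker \cite{Schenker}, with $\beta = 1/7$ by Peled, Schenker, Shamis, and Sodin \cite{PSSS}, and with $\beta = 1/4$ by Chen and Smart \cite{CS} and by Cipolloni, Peled, Schenker, and Shapiro \cite{CPSS}.  See also Goldstein \cite{Goldstein}.  Drogin \cite{Drogin1} reached $\beta = 1/2$.  For delocalization above this threshold, see Yau and Yin \cite{YY} and Erd\H{o}s and Riabov \cite{ER}.

The proofs in \cite{Schenker, CS, CPSS, Drogin1} write a block of the resolvent as a long product involving Schur complements and show that the factors fluctuate.  Their estimates deteriorate where the Schur complements are badly behaved, so they must also show that enough sites are good.  The deformation used here has a bounded cost for every value of the Schur complement.  As a result, we need no good events, no large deviation estimates, no spectral estimates for full random matrices, and no computation of conditional densities.

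\subsection{Main result}

We use the model of \cite{CS}.  Let $A \in (\R^{M \times M})^{N \times N}$ be a random symmetric block tridiagonal matrix with density proportional to
\begin{equation}
\label{e.law}
a \mapsto e^{- \frac{M}{4} \tr a^* a}.
\end{equation}
Thus the scalar entries of the blocks $A_{i,j}$ with $|i-j| \leq 1$ are centered Gaussians, independent up to symmetry, with variance $2/M$ on the main diagonal and $1/M$ off it.  The letters $C$ and $c$ stand for positive constants that can change from line to line and depend only on their subscripts.

\begin{theorem}
\label{t.main}
If $0 < s < 1$, $\lambda \in \R$, $N, M \geq 1$, and $1 \leq i, j \leq N$, then
\begin{equation}
\label{e.main}
\E \| ((A - \lambda)^{-1})_{i,j} \|^s \leq C_s M^{5/2} e^{- c_s |i-j| / M}.
\end{equation}
\end{theorem}

Let $0 < \ep < 1$ and $s = 1 - \ep$.  For $M \geq C_\ep$, we have $C_s M^{5/2} \leq M^3$ and $c_s / (2M) \geq M^{-3-\ep}$.  Half of the exponent in \eref{main} absorbs the factor $M^3$ once $|i-j| \geq 6 c_s^{-1} M \log M$.  Hence
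\begin{equation}
\label{e.chensmart}
\E \| ((A - \lambda)^{-1})_{i,j} \|^{1-\ep} \leq
\begin{cases}
e^{- M^{-3-\ep} |i-j|} & \mbox{if } |i-j| \geq C_\ep M \log M, \\
M^3 e^{- M^{-3-\ep} |i-j|} & \mbox{for all } i, j.
\end{cases}
\end{equation}
This is the main theorem of \cite{CS}, with one necessary correction.  The first bound in \eref{chensmart} is stated there for all $i$ and $j$, and in that form it is false.  We show in Section \ref{s.optimality} that a power of $M$ is needed at short distances.

We prove \tref{main} one scalar entry at a time.  Fix $i \leq j$ and an entry $X$ of the block $((A - \lambda)^{-1})_{j,i}$.  Let $\cF_k$ be the $\sigma$-algebra generated by the blocks $A_{l,m}$ with $\min \{ l, m \} < k$, and consider the martingale
\begin{equation*}
Z_k = \E ( |X|^{1/2} \mid \cF_k ).
\end{equation*}
By Jensen's inequality, $\E Z_k^{1/2}$ is nonincreasing in $k$.  The main step is to show that $Z_k$ fluctuates enough between $i$ and $j$ to force a definite decrease.

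\begin{lemma}
\label{l.step}
If $i \leq k < j$, then $\E Z_{k+2}^{1/2} \leq e^{-c/M} \, \E Z_k^{1/2}$.
\end{lemma}

\subsection{From fluctuations to decay}

The only other input is the standard bound
\begin{equation}
\label{e.apriori}
\E |X|^s \leq C_s M^{s/2} \quad \mbox{for } 0 < s < 1,
\end{equation}
which is proved in \lref{apriori}.

\begin{proof}[Proof of \tref{main}]
The resolvent is symmetric, so it suffices to treat the block $((A - \lambda)^{-1})_{j,i}$ with $i \leq j$.  Put $m = \lceil (j-i)/2 \rceil$.  Apply \lref{step} for $k = i, i+2, \dots, i + 2m - 2$, and Jensen's inequality at both ends, to get
\begin{equation*}
\E |X|^{1/4} \leq \E Z_{i+2m}^{1/2} \leq e^{-cm/M} \, \E Z_i^{1/2} \leq e^{-cm/M} (\E |X|^{1/2})^{1/2}.
\end{equation*}
Together with \eref{apriori}, this gives the case $s = 1/4$ of
\begin{equation}
\label{e.entry}
\E |X|^s \leq C_s M^{s/2} e^{-c_s |i-j|/M}.
\end{equation}
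The case $s < 1/4$ follows by Jensen's inequality.  If $s > 1/4$, let $r = (1+s)/2$ and write $s = \theta/4 + (1-\theta) r$ with $0 < \theta < 1$.  Then \eref{entry} follows from H\"older's inequality $\E |X|^s \leq (\E |X|^{1/4})^\theta (\E |X|^r)^{1-\theta}$ and \eref{apriori}.  Finally, the $s$-th power of the norm of the block is at most the sum of $|X|^s$ over its $M^2$ entries.
\end{proof}

\subsection{Remarks on optimality}
\label{s.optimality}

The decay length in \eref{main} is of order $M$ blocks, or $M^2$ scalar coordinates.  This is the length predicted in the bulk of the spectrum, and it corresponds to the threshold $W = n^{1/2}$.

We have not optimized the prefactor, but some power of $M$ must appear.  Take $\lambda = 0$ and $N, M$ odd, and let $\mu$ be the middle eigenvalue of $A$.  It is an odd function of $A$, so $\E \mu = 0$.  It is $1$-Lipschitz in the Frobenius norm, so the Gaussian Poincar\'e inequality gives $\E \mu^2 \leq 2/M$.  By Jensen's inequality,
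\begin{equation*}
\sum_{i,j} \E \| (A^{-1})_{i,j} \|^s \geq \E \| A^{-1} \|^s \geq \E |\mu|^{-s} \geq (M/2)^{s/2}.
\end{equation*}
For any fixed odd $N$ and large odd $M$, one of the $N^2$ terms on the left therefore exceeds $1$, and the first bound in \eref{chensmart} cannot hold for all $i$ and $j$.  In the range $|i-j| < C_\ep M \log M$ that we exclude, its right side tends to $1$ as $M \to \infty$, so no decay is lost by the correction.

\subsection{Sources of the ideas}

The principle that fluctuations and an a priori bound together imply decay is from Schenker \cite{Schenker}, who credits it to Aizenman.  Mermin--Wagner deformations of the matrix were used to produce fluctuations in \cite{CPSS}.  Drogin \cite{Drogin1} found that a deformation of low rank gives the rate $1/M$, and his result also covers non-Gaussian entries.

The closest method is that of Drogin \cite{Drogin2} on the Lyapunov exponents of the block Anderson model, which Yin \cite{Yin} adapted to prove fractional moment bounds for that model.  In \cite{Drogin2}, a non-concentration estimate that is uniform in the incoming data is proved by integrating by parts along a vector field in the Gaussian variables.  The field is obtained by inverting the Malliavin covariance of a product of transfer matrices, which requires a least singular value estimate.

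Our contribution is the explicit quadratic field \eref{field}, and its combination with the martingale $Z_k$, which turns a one-step variance bound directly into exponential decay.  Taking square roots of a positive martingale is a device of Kakutani \cite{Kakutani}.  The two lemmas of the next section are versions of classical facts.

\section{Two Gaussian bounds}

We write $\| \cdot \|$ for the Euclidean and operator norms, $\| \cdot \|_F$ for the Frobenius norm, and $\V$ for the variance.  Every principal submatrix of $A - \lambda$ is almost surely invertible, since its determinant is a nonzero polynomial in the entries of $A$.

We begin with the a priori bound of Aizenman and Molchanov \cite{AM}.

\begin{lemma}
\label{l.apriori}
Every scalar entry $X$ of $(A - \lambda)^{-1}$ satisfies \eref{apriori}.
\end{lemma}

\begin{proof}
Let $I$ be the set consisting of the row index and the column index of $X$, so that $|I| \leq 2$.  Let $\Pi$ be the coordinate projection onto $I$, and let $\tau = |I|^{-1} \tr \Pi A$.  The Gaussian $\tau$ has variance at least $1/M$ and is independent of $A - \tau \Pi$.  By the Schur complement formula, the $I \times I$ submatrix of $(A - \lambda)^{-1}$ is $(\tau - T)^{-1}$, where the symmetric matrix $T$ is a function of $A - \tau \Pi$.  If $|X| \geq t$, then $\tau$ lies within $1/t$ of one of the at most two eigenvalues of $T$.  Thus $\P(|X| \geq t) \leq C M^{1/2} t^{-1}$ for all $t > 0$, and integrating this tail bound gives \eref{apriori}.
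\end{proof}

Next is a form of the Cram\'er--Rao inequality.  It says that a function which decays at a fixed rate along a vector field of moderate size cannot be nearly constant.  By a trajectory of a vector field $F$ we mean a solution of $\dot q = F(q)$ on an interval containing $0$.

\begin{lemma}
\label{l.cramerrao}
Let $Q, \tilde Q \in \R^d$ be independent vectors with independent $N(0,\sigma^2)$ coordinates, let $F : \R^d \to \R^d$ be a polynomial map, and let $\alpha \in \R$.  Suppose that $Y : \R^d \to [0,\infty]$ is Borel, that $\E Y(Q)^2 < \infty$, and that $Y(q(t)) = e^{-\alpha t} Y(q(0))$ along every trajectory of $F$.  Then
\begin{equation*}
\alpha^2 (\E Y(Q))^2 \leq \sigma^{-2} \, \E \big( \| F(Q) \|^2 + \| DF(Q) \tilde Q \|^2 \big) \, \V Y(Q).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\psi \in C_c^\infty(\R^d)$, let $U$ be an open ball containing its support, and let $\Phi_t$ be the local flow of $F$.  For small $|t|$, a change of variables gives
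\begin{equation*}
\int Y \psi = e^{-\alpha t} \int_U Y \, (\psi \circ \Phi_t) \det D\Phi_t.
\end{equation*}
Since $Y$ is locally integrable, we can differentiate at $t = 0$ to get $\alpha \int Y \psi = \int Y \dv (\psi F)$.  Take $\psi(q)$ to be $\chi(q/R)$ times the density of $Q$, where $\chi \in C_c^\infty(\R^d)$ equals $1$ near the origin, and send $R \to \infty$.  The product of $Y(Q)$ with any polynomial in $Q$ is integrable, so dominated convergence gives
\begin{equation}
\label{e.score}
\alpha \, \E Y = \E (Y \xi), \quad \mbox{where } \xi(q) = \dv F(q) - \sigma^{-2} q \cdot F(q).
\end{equation}
Here and below, functions under an expectation are evaluated at $Q$.

Gaussian integration by parts gives $\E (p \xi) = - \E (F \cdot \nabla p)$ for every polynomial $p$.  The choice $p = 1$ shows $\E \xi = 0$.  The choice $p = \xi$, followed by one more integration by parts, shows
\begin{align*}
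\E \xi^2
& = \sigma^{-2} \E \| F \|^2 + \sum_{a,b} \E \big( \sigma^{-2} Q_a F_b \, \partial_b F_a - F_b \, \partial_a \partial_b F_a \big) \\
& = \sigma^{-2} \E \| F \|^2 + \sum_{a,b} \E ( \partial_a F_b \, \partial_b F_a ).
\end{align*}
The last sum is at most $\E \| DF \|_F^2 = \sigma^{-2} \E \| DF(Q) \tilde Q \|^2$.  Since $\E \xi = 0$, the identity \eref{score} and the Cauchy--Schwarz inequality give $\alpha^2 (\E Y)^2 \leq \E \xi^2 \, \V Y$.
\end{proof}

\section{Fluctuations from two adjacent blocks}

Let $\Sym$ be the space of symmetric $2M \times 2M$ matrices with the Frobenius inner product.  By \eref{law}, the coordinates of
\begin{equation}
\label{e.window}
Q = \begin{pmatrix} A_{k,k} & A_{k,k+1} \\ A_{k,k+1}^* & A_{k+1,k+1} \end{pmatrix}
\end{equation}
in an orthonormal basis of $\Sym$ are independent $N(0,2/M)$ variables.  Let $\tilde Q$ be an independent copy of $Q$.  For $n \geq 2M$, we pad with zeros to regard $\R^M \subseteq \R^{2M} \subseteq \R^n$ and $\Sym \subseteq \R^{n \times n}$.

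We now construct the vector field.  The constant in \eref{cost} is universal, however large the matrix $S$ may be.

\begin{lemma}
\label{l.field}
For every symmetric $S \in \R^{M \times M}$ and every $h \in \R^M$, there is a polynomial map $F : \Sym \to \Sym$ that satisfies
\begin{equation}
\label{e.cost}
\E \big( \| F(Q) \|_F^2 + \| DF(Q) \tilde Q \|_F^2 \big) \leq C
\end{equation}
and has the following property.  Let $K \in \R^{n \times n}$ be any symmetric matrix with $K v = S v$ for all $v \in \R^M$, and let $g \in \R^n$ be orthogonal to $\R^M$.  Define
\begin{equation*}
X_K(q) = g^* (q - K)^{-1} h,
\end{equation*}
with $X_K(q) = 0$ when $q - K$ is singular.  Then $X_K(q(t)) = e^{-t} X_K(q(0))$ along every trajectory of $F$.
\end{lemma}

\begin{proof}
If $h = 0$, take $F = 0$.  Otherwise, since $X_K$ is linear in $h$, we may normalize $h^* (1 + S^2)^{-1} h = 1$.  The vectors $y = (1 + S^2)^{-1} h$ and $x = S y$ lie in $\R^M$ and satisfy
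\begin{equation*}
h = y + S x \quad \mbox{and} \quad \| x \|^2 + \| y \|^2 = y^* h = 1.
\end{equation*}
Define
\begin{equation}
\label{e.field}
F(q) = w z^* + z w^*, \quad \mbox{where } w = q x + y \mbox{ and } z = q y - x.
\end{equation}

If $v \in \R^{2M}$ and $\| v \| \leq 1$, then the $2M$ coordinates of $Q v$ are centered Gaussians of variance at most $2/M$, and so $\E \| Q v \|^4 \leq C$.  Therefore, at $q = Q$, the norms of $w$, $z$, $\tilde Q x$, and $\tilde Q y$ all have fourth moments at most $C$.  Since
\begin{equation*}
\| F(Q) \|_F \leq 2 \| w \| \| z \| \quad \mbox{and} \quad \| DF(Q) \tilde Q \|_F \leq 2 \| \tilde Q x \| \| z \| + 2 \| w \| \| \tilde Q y \|,
\end{equation*}
the Cauchy--Schwarz inequality gives \eref{cost}.

Write $H = q - K$.  From $K y = x$ and $K x = h - y$ we obtain
\begin{equation*}
z = H y \quad \mbox{and} \quad w = h + H x.
\end{equation*}
Along a trajectory, $\dot H = w y^* H + H y w^*$.  Jacobi's formula gives $\frac{d}{dt} \det H = 2 (y^* w) \det H$, so $H$ is singular either at all times or at none.  In the first case $X_K$ vanishes along the trajectory.  In the second case,
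\begin{equation*}
\frac{d}{dt} X_K = - g^* H^{-1} \dot H H^{-1} h = - (g^* H^{-1} w) (y^* h) - (g^* y) (w^* H^{-1} h) = - X_K,
\end{equation*}
because $H^{-1} w = H^{-1} h + x$, $g^* x = g^* y = 0$, and $y^* h = 1$.
\end{proof}

One Schur complement puts the resolvent entry $X$ in this form.

\begin{proof}[Proof of \lref{step}]
Write $X = g^* (A - \lambda)^{-1} f$, where $f$ and $g$ are coordinate vectors in blocks $i$ and $j$.  Separate the block indices less than $k$ from the others:
\begin{equation*}
A - \lambda = \begin{pmatrix} L & B \\ B^* & A_+ - \lambda \end{pmatrix}, \qquad f = \begin{pmatrix} f_- \\ f_+ \end{pmatrix}.
\end{equation*}
When $k = 1$, the terms below that involve $L$ are zero.  Identify the span of blocks $k, \dots, N$ with $\R^n$, so that block $k$ is $\R^M$ and the matrix $Q$ in \eref{window} is the upper left corner of $A_+$.  Since $j > k$, the vector $g$ lies in $\R^n$ and is orthogonal to $\R^M$.  Almost surely, the Schur complement formula gives $X = X_K(Q)$ with
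\begin{equation*}
K = (Q - A_+) + \lambda + B^* L^{-1} B \quad \mbox{and} \quad h = f_+ - B^* L^{-1} f_-.
\end{equation*}
Because $A$ is block tridiagonal, $B^*$ has range in $\R^M$ and $Q - A_+$ vanishes on $\R^M$.  Thus $K$ restricts to a symmetric map $S = \lambda + B^* L^{-1} B$ of $\R^M$ into itself.  Moreover, $h \in \R^M$ because $i \leq k$.

The pair $(L,B)$ generates $\cF_k$, and $(L,B)$, $Q$, and $A_+ - Q$ are independent, as they consist of different entries of $A$.  Fix a value of $(L,B)$ for which $L$ is invertible and $Z_k < \infty$.  Almost every value qualifies, by \eref{apriori}.  This fixes $S$ and $h$, and hence the field $F$ of \lref{field}.  The matrix $K$ is still random, and it is independent of $Q$.  Average over $K$ to define
\begin{equation*}
Y(q) = \big( \E_K |X_K(q)|^{1/2} \big)^{1/2},
\end{equation*}
so that $Y(Q)^2 = \E ( |X|^{1/2} \mid \cF_k, Q)$ and $\E_Q Y(Q)^2 = Z_k$.

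The same field $F$ serves for every value of $K$, so $Y(q(t)) = e^{-t/4} Y(q(0))$ along its trajectories.  \lref{cramerrao}, with $\alpha = 1/4$ and $\sigma^2 = 2/M$, and the bound \eref{cost} give
\begin{equation*}
(\E_Q Y(Q))^2 \leq C M \big( Z_k - (\E_Q Y(Q))^2 \big).
\end{equation*}
After rearranging,
\begin{equation*}
\E_Q Y(Q) \leq \big( 1 + (CM)^{-1} \big)^{-1/2} Z_k^{1/2} \leq e^{-c/M} Z_k^{1/2}.
\end{equation*}
Since $\cF_k \subseteq \cF_{k+2}$ and $Q$ is $\cF_{k+2}$-measurable, Jensen's inequality also gives
\begin{equation*}
\E ( Z_{k+2}^{1/2} \mid \cF_k, Q ) \leq \E ( Z_{k+2} \mid \cF_k, Q )^{1/2} = Y(Q).
\end{equation*}
Taking expectations in the last two displays proves the lemma.
\end{proof}

\end{document}
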